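\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\Mag}[1]{\operatorname{Mag}\left( #1 \right)}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Isoperimetric inequalities for magnitude]{On the isoperimetric
  problem for magnitude in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

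\begin{document}

\begin{abstract}
  We ask how small the magnitude of a compact subset of Euclidean
  space can be when its volume is prescribed. In dimension three we
  prove that the ball is the unique minimizer, for every value of the
  volume. In dimension $d$ we prove the same inequality up to a
  dilation by a factor $1 - O(\frac{\log d}{d})$, uniformly over all
  scales. Neither result assumes convexity or any regularity. As a
  consequence, we bound the derivative at zero of the magnitude
  function from below in terms of volume, with an asymptotically
  optimal constant.
\end{abstract}

\maketitle

\section{Introduction and main results}

Leinster's magnitude \cite{Leinster} is a numerical measure of the size
of a metric space; an account of its geometric side is given in
\cite{LeMe-survey}. For a nonempty compact subset $X$ of a Hilbert
space, the \textbf{magnitude} is determined by
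\begin{equation}
  \label{Eq:def}
  \frac{1}{\Mag{X}} = \inf \sum_{i,j=1}^n e^{-\abs{x_i-x_j}} w_i w_j,
\end{equation}
where the infimum runs over all $n$, all $x_1, \dots, x_n \in X$, and
all real weights with $\sum_i w_i = 1$. Magnitude is thus at least $1$
and increases under inclusion. The \textbf{magnitude function} of $X$
is $t \mapsto \Mag{tX}$.

Write $\ell_2^d$ for $d$-dimensional Euclidean space, $B_2^d$ for its
closed unit ball, and $\omega_d = \vol(B_2^d)$. The \textbf{volume
  radius} of a compact set $X \subseteq \ell_2^d$ is
$\vrad(X) = (\vol(X)/\omega_d)^{1/d}$, and we let
$X^* = \vrad(X) B_2^d$. The subject of this paper is the inequality
\begin{equation}
  \label{Eq:iso}
  \Mag{X} \ge \Mag{X^*}.
\end{equation}

Leinster and Willerton \cite{LeWi} conjectured that the magnitude of a
convex body $K$ equals $\sum_k V_k(K)/(k!\,\omega_k)$, where the $V_k$
are the intrinsic volumes. Since the ball minimizes each $V_k$ for a
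given volume, that formula would have implied \eqref{Eq:iso} for
convex bodies. Barcel\'o and Carbery \cite{BaCa} confirmed the formula
for the three-dimensional ball, but disproved it in general. Meckes
\cite[Theorem 1]{MM-intrinsic} then showed that an upper bound of the
same shape is true:
\begin{equation}
  \label{Eq:upper}
  \Mag{K} \le \sum_{k=0}^d \frac{\omega_k}{4^k} V_k(K).
\end{equation}

The published lower bounds are much weaker. Leinster \cite[Theorem
3.5.6]{Leinster} proved that $\Mag{X} \ge \vrad(X)^d/d!$. This is
asymptotically exact for large dilates \cite{BaCa}, but it is vacuous
when $\vrad(X) \le d/e$. For a smooth domain $X$, the second term in
the expansion of $\Mag{tX}$ as $t \to \infty$ is a positive multiple
of the surface area \cite{GiGo,GGL}. The classical isoperimetric
inequality then gives \eqref{Eq:iso} for $tX$ once $t$ exceeds a
threshold depending on $X$. At small scales, the lower bound in
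\cite[Corollary 6]{MM-intrinsic} comes from inscribed balls. The
possibility of doing better by exploiting the signs of the weights in
\eqref{Eq:def} is raised in \cite[Section 4]{MM-HT}.

Our first main result settles the problem in dimension three.

\begin{thm}
  \label{Thm:three}
  If $X \subseteq \ell_2^3$ is nonempty and compact, and
  $R = \vrad(X)$, then
  \[
    \Mag{X} \ge \Mag{X^*} = 1 + 2R + R^2 + \frac{R^3}{6}.
  \]
  Equality holds if and only if $X$ is a translate of $X^*$.
\end{thm}

In particular, a ball in $\ell_2^3$ is determined among all compact
sets by two numbers, its volume and its magnitude.

Our second main result shows that \eqref{Eq:iso} holds in every
dimension after a dilation which tends to the identity as
$d \to \infty$.

\begin{thm}
  \label{Thm:all}
  There is an absolute constant $A > 0$ such that, for every $d \ge 2$
  and every nonempty compact set $X \subseteq \ell_2^d$,
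  \[
    \Mag{X} \ge \Mag{d^{-A/d} X^*}.
  \]
\end{thm}

Equivalently, $X$ has at least the magnitude of a ball $B$ whenever
$\vol(X) \ge d^A \vol(B)$, whatever the radius of $B$. The loss may
also be moved outside the magnitude.

\begin{cor}
  \label{Cor:factor}
  If $d \ge 2$ and $X \subseteq \ell_2^d$ is nonempty and compact,
  then $\Mag{X} \ge d^{-A} \Mag{X^*}$.
\end{cor}

Because Theorem \ref{Thm:all} is uniform in the scale, it also
controls a set as it shrinks to a point.

\begin{cor}
  \label{Cor:small}
  Let $X$ be a compact subset of a Hilbert space, and let $E$ be an
  affine subspace of dimension $k \ge 2$ which meets $X$. Then
  \[
    \liminf_{t \to 0^+} \frac{\Mag{tX}-1}{t} \ge
    \Bigl(1 - \frac1k\Bigr) k^{-A/k}\, \frac{V_1(B_2^k)}{2}\,
    \vrad(X \cap E),
  \]
  where the volume radius is computed in $E$. If $k = 3$, the right
  hand side can be replaced by $2\vrad(X \cap E)$.
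\end{cor}

By \eqref{Eq:upper}, the constant cannot exceed
$\frac12 V_1(B_2^k) \sim \sqrt{\pi k/2}$, so it is asymptotically
optimal. Corollary \ref{Cor:small} replaces the inradius in
\cite[Corollary 6]{MM-intrinsic} by the volume radius, and does not
require convexity. For the cube $[-1,1]^k$, inscribed balls give a
lower bound of order $\sqrt{k}$, whereas Corollary \ref{Cor:small}
gives $(e^{-1/2} - o(1))k$; the upper bound from \eqref{Eq:upper} is
$k$.

Pendyala \cite[Theorem 3.1]{Pendyala}, confirming a conjecture of Roff
and Willerton \cite{RoWi}, showed that the limit in Corollary
\ref{Cor:small} exists. It equals the supremum of
$\iint \abs{x-y}\, d\mu\, d\mu$ over signed measures of mass one on
$X$. Corollary \ref{Cor:small} is therefore also an isoperimetric
inequality for this energy, which goes back to Alexander and Stolarsky
\cite{AlSt} and was bounded below by means of inscribed ellipsoids in
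\cite{CaGaPi}.

Inequality \eqref{Eq:iso} is elementary for $d = 1$. For $d \ne 1,3$
we do not prove it without the dilation, but the results above support
the following.

\begin{conj}
  \label{Con:iso}
  Inequality \eqref{Eq:iso} holds for every $d$ and every nonempty
  compact set $X \subseteq \ell_2^d$.
\end{conj}

Magnitude in $\ell_2^d$ is a capacity for a Sobolev norm of order
$(d+1)/2$, and symmetrization does not in general decrease such norms
when $d \ge 2$. The same difficulty arises in Rayleigh's problem for
the clamped plate \cite{Nadirashvili,AsBe,Suragan}. In both of our
proofs we leave the higher-order potential alone and symmetrize a
simpler function against which it is tested. Section \ref{S:three}
contains the proof of Theorem \ref{Thm:three}, and section \ref{S:all}
contains the remaining proofs.

\section{Proof of Theorem \ref{Thm:three}}
\label{S:three}

We start from the description of magnitude as a capacity. Let
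$\widehat{h}(\xi) = \int h(x)e^{-i\inprod{x}{\xi}}\,dx$ and
$s = (d+1)/2$. The kernel $k_t(x) = e^{-t\abs{x}}$ has Fourier
transform $\widehat{k}_t(\xi) = d!\,\omega_d\, t\,(t^2+\abs{\xi}^2)^{-s}$,
and the elements of the Sobolev space $H^s(\R^d)$ are continuous.

\begin{thm}[Meckes \cite{MM-capacity}; see also \cite{BaCa,LeMe-survey}]
  \label{Thm:capacity}
  If $X \subseteq \ell_2^d$ is nonempty and compact, and $t > 0$, then
  \[
    \Mag{tX} = \min \left\{ \frac{1}{(2\pi)^d} \int_{\R^d}
      \frac{\vert\widehat{h}\vert^2}{\widehat{k}_t} \ \middle| \
      h \in H^s(\R^d),\ h = 1 \text{ on } X \right\}.
  \]
\end{thm}

The minimizer is unique, by strict convexity. For $d=3$ and $t=1$ the
quantity being minimized is $\frac{1}{8\pi}\int (h - \Delta h)^2$.

The gradient of an $H^1$ function vanishes almost everywhere on each
of its level sets \cite[Theorem 6.19]{LiLo}. By induction, if
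$h \in H^s$ equals $1$ on $X$, then
\begin{equation}
  \label{Eq:flat}
  \Delta^j h = 0 \quad \text{a.e.\ on } X, \qquad 1 \le j \le s/2.
\end{equation}

For the rest of this section, $X \subseteq \ell_2^3$ is compact with
$R = \vrad(X) > 0$, and $X^c$ is its complement. Give $H^1(\R^3)$ the
inner product $\inprod{u}{v} = \int (uv + \nabla u \cdot \nabla v)$,
and let $u$ be the element of least norm which equals $1$ a.e.\ on
$X$. Truncation shows that $0 \le u \le 1$. Minimality shows that
\begin{equation}
  \label{Eq:orth}
  \inprod{u}{v} = \lambda\inprod{u}{u} \quad \text{whenever }
  v \in H^1 \text{ equals the constant $\lambda$ a.e.\ on } X.
\end{equation}

The next result is an exterior analogue of the reverse H\"older
inequalities of Payne and Rayner \cite{PaRa} and Chiti \cite{Chiti} for
eigenfunctions. We prove it by Talenti's level set method
\cite{Talenti}.

\begin{prop}
  \label{Pro:reverse}
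  We have $\int u = \inprod{u}{u}$ and
  \[
    8\pi(1+R)^2 \int_{X^c} u^2 \le \left( \int_{X^c} u \right)^2.
  \]
  If equality holds, then $X$ differs from a ball by a null set.
\end{prop}

\begin{proof}
  Taking $v = \min\{u,\tau\}$ in \eqref{Eq:orth}, for
  $0 < \tau \le 1$, gives
  \begin{equation}
    \label{Eq:test}
    \int_{\{u<\tau\}} \abs{\nabla u}^2 + \int u \min\{u,\tau\}
    = \tau \inprod{u}{u}.
  \end{equation}
  Dividing by $\tau$ and letting $\tau \to 0$, we see that $u$ is
  integrable. Next take $v(x) = \chi(x/n)$, where $\chi$ is a smooth
  cutoff equal to $1$ near the origin. As $n \to \infty$ we obtain
  $\inprod{u}{u} = \int u(v - \Delta v) \to \int u$, which is the
  first claim. Since
  $\int u\min\{u,\tau\} = \int_0^\tau \int_{\{u>\lambda\}} u \, dx\,d\lambda$,
  it follows from \eqref{Eq:test} that
  \begin{equation}
    \label{Eq:layers}
    \int_{\{\sigma<u<\tau\}} \abs{\nabla u}^2
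    = \int_\sigma^\tau \left( \int_{\{u \le \lambda\}} u \right) d\lambda,
    \qquad 0 \le \sigma < \tau \le 1.
  \end{equation}

  Let $f(\abs{x})$ be the symmetric decreasing rearrangement of $u$.
  It belongs to $H^1$, so $f$ is locally absolutely continuous on
  $(0,\infty)$; moreover $f = 1$ on $(0,R]$. Define
  \[
    U(r) = \int_r^\infty 4\pi \varrho^2 f(\varrho)\, d\varrho.
  \]
  For $R \le r_1 < r_2$, apply the P\'olya--Szeg\H{o} inequality
  \cite[Lemma 7.17]{LiLo} to $\min\{u,f(r_1)\} - \min\{u,f(r_2)\}$.
  Together with \eqref{Eq:layers}, it yields
  \[
    \int_{r_1}^{r_2} 4\pi r^2 f'(r)^2\,dr \le
    \bigl(f(r_1) - f(r_2)\bigr) U(r_1).
  \]
  Hence $-4\pi r^2 f' \le U$ a.e.\ on $(R,\infty)$. The function
  \[
    w(r) = e^{-r}\left( \frac{U(r)}{4\pi r} - (1+r) f(r) \right)
  \]
  therefore satisfies
  $w' = -(1+r)e^{-r}\bigl(f' + U/(4\pi r^2)\bigr) \le 0$. It tends to
  $0$ at infinity, so it is nonnegative. In other words,
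  \[
    g(r) := \frac{U(r)}{4\pi r(1+r)} \ge f(r) \qquad (r \ge R).
  \]
  Consequently
  \begin{equation}
    \label{Eq:ode}
    -\frac{d}{dr}\, \frac{U^2}{8\pi(1+r)^2}
    = 4\pi r^2\, \frac{r f g + g^2}{1+r} \ge 4\pi r^2 f^2.
  \end{equation}
  Integrating over $(R,\infty)$ proves the inequality, because
  $U(R) = \int_{X^c} u$ and $\int_R^\infty 4\pi r^2 f^2 = \int_{X^c} u^2$.

  If equality holds, then $g = f$ by \eqref{Eq:ode}. So $w = 0$ and
  $-4\pi r^2 f' = U$, and solving these equations gives
  $f(r) = Re^{R-r}/r$ for $r \ge R$. By the coarea formula and the
  Cauchy--Schwarz inequality,
  \[
    \left( \int_\sigma^\tau \Per\{u>\lambda\}\,d\lambda \right)^2
    \le \vol\{\sigma<u<\tau\} \int_{\{\sigma<u<\tau\}} \abs{\nabla u}^2.
  \]
  Using \eqref{Eq:layers} and shrinking the interval $(\sigma,\tau)$,
  we find that for a.e.\ $r > R$,
  \[
    \bigl(\Per\{u > f(r)\}\bigr)^2 \le \frac{4\pi r^2}{-f'(r)}\, U(r)
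    = (4\pi r^2)^2.
  \]
  The set $\{u > f(r)\}$ has volume $4\pi r^3/3$. By the equality case
  of the classical isoperimetric inequality, it is a ball of radius
  $r$ up to a null set. It contains almost all of $X$, so letting
  $r \downarrow R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:three}]
  If $R = 0$, the statement follows from the fact that two distinct
  points have magnitude greater than $1$. Suppose that $R>0$. Let $h$
  be the minimizer in Theorem \ref{Thm:capacity} for $t=1$, and put
  $\psi = h - \Delta h$. By \eqref{Eq:flat}, $\psi = 1$ a.e.\ on $X$.
  By \eqref{Eq:orth} and Proposition \ref{Pro:reverse},
  $\int \psi u = \inprod{u}{h} = \int u$. Removing the integrals over
  $X$ leaves
  \[
    \int_{X^c} \psi u = \int_{X^c} u.
  \]
  The right hand side is positive, since $\ind{X} \notin H^1$. The
  Cauchy--Schwarz inequality and Proposition \ref{Pro:reverse} now give
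  \[
    8\pi \Mag{X} = \vol(X) + \int_{X^c} \psi^2
    \ge \vol(X) + \frac{\bigl(\int_{X^c} u\bigr)^2}{\int_{X^c} u^2}
    \ge \frac{4\pi R^3}{3} + 8\pi(1+R)^2.
  \]

  For the ball, this bound is attained (as was computed in
  \cite{BaCa}) by the function $h_R \in H^2$ which equals $1$ on
  $RB_2^3$ and is given for $r = \abs{x} > R$ by
  \[
    h_R(x) = \frac{e^{R-r}}{r}\bigl(R + (1+R)(r-R)\bigr).
  \]
  Indeed, $h_R - \Delta h_R = 2(1+R)e^{R-r}/r$ for $r>R$, and the
  square of this function has integral $8\pi(1+R)^2$ over that region.

  Finally, suppose that $\Mag{X} = \Mag{X^*}$. By Proposition
  \ref{Pro:reverse}, after a translation $X$ differs from $RB_2^3$ by
  a null set. Since $X$ is closed, it contains $RB_2^3$. Then $h$ is
  also the minimizer for $RB_2^3$, so $h = h_R$. The inequality
  $e^{r-R} > 1 + r - R$ shows that $h_R < 1$ outside the ball, and so
  $X = RB_2^3$.
\end{proof}

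\section{Proofs of Theorem \ref{Thm:all} and its corollaries, and some
  related questions}
\label{S:all}

Throughout this section $c$ and $C$ are positive absolute constants,
which may change from line to line. We fix $t > 0$ and a compact set
$X \subseteq \ell_2^d$ with $\vol(X) = \omega_d$, and we write
$\nu = d/2$.

For $\alpha \ge 0$, let $j_{\alpha,1} < j_{\alpha,2} < \cdots$ be the
positive zeros of the Bessel function $J_\alpha$, and let
\begin{equation}
  \label{Eq:product}
  \Lambda_\alpha(z) = \Gamma(\alpha+1)\Bigl(\frac2z\Bigr)^\alpha J_\alpha(z)
  = \prod_{k=1}^\infty \left(1 - \frac{z^2}{j_{\alpha,k}^2}\right).
\end{equation}
We use the following classical facts, all of which are in
\cite{Watson}:
\begin{gather}
  \label{Eq:zeros}
  j_{\alpha,1} > \alpha, \qquad
  \sum_{k=1}^\infty \frac{1}{j_{\alpha,k}^2} = \frac{1}{4(\alpha+1)}, \qquad
  \Lambda_\alpha'(z) = -\frac{z\Lambda_{\alpha+1}(z)}{2(\alpha+1)}, \qquad
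  \int_0^\infty \frac{J_\nu(r)^2}{r}\,dr = \frac{1}{2\nu}, \\
  \label{Eq:turning}
  J_\nu(\nu) \sim c_1 \nu^{-1/3}, \qquad J_\nu'(\nu) \sim c_2 \nu^{-2/3}
  \qquad (\nu \to \infty),
\end{gather}
where $c_1, c_2 > 0$. Abbreviate $\Lambda = \Lambda_\nu$ and
$\gamma = 2^\nu\Gamma(\nu+1) \ge 1$, so that
$\Lambda(z) = \gamma z^{-\nu} J_\nu(z)$. The Fourier transform of
$\ind{B_2^d}$ is $\omega_d\Lambda(\abs{\xi})$, and that of the uniform
probability measure $\sigma$ on the unit sphere is
$\Lambda_{\nu-1}(\abs{\xi})$. Define
\[
  W(r) = \frac{1}{\omega_d^2} \int \vert\widehat{\ind{X}}(r\theta)\vert^2\,
  d\sigma(\theta)
  = \frac{1}{\omega_d^2} \int_X\int_X \Lambda_{\nu-1}(r\abs{x-y})\,dx\,dy.
\]
Then $0 \le W \le 1$, and $W = \Lambda^2$ if $X$ is a ball. Finally,
let
\[
  \rho(r) = (2\pi)^{-d} d\omega_d\, r^{d-1}\, \widehat{k}_t(r\theta)
  = \kappa\, r^{d-1}(t^2+r^2)^{-s},
\]
where $\theta$ is any unit vector. The constant $\kappa$ depends on
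$d$ and $t$, and it will cancel from all of our estimates.

The idea of the proof is to test the potential of $tX$ against
$p(\sqrt{-\Delta})\ind{X}$ for an even polynomial $p$. Given a system
of weights on a slightly smaller ball, we will choose $p$ so that
$p\Lambda$ imitates its Fourier transform. The first step is the
following.

\begin{lemma}
  \label{Lem:test}
  If $p$ is a real even polynomial of degree at most $s$ with
  $p(0) = 1$, then
  \[
    \frac{1}{\Mag{tX}} \le \int_0^\infty p^2\, W \rho.
  \]
\end{lemma}

\begin{proof}
  Let $h$ be the minimizer in Theorem \ref{Thm:capacity}. By
  \eqref{Eq:flat}, $p(\sqrt{-\Delta})h = 1$ a.e.\ on $X$, and so
  \[
    \omega_d = \frac{1}{(2\pi)^d} \int p(\abs{\xi})\, \widehat{h}(\xi)\,
    \overline{\widehat{\ind{X}}(\xi)}\, d\xi.
  \]
  Apply the Cauchy--Schwarz inequality with weight $\widehat{k}_t$ and
  pass to polar coordinates.
\end{proof}

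Lemmas \ref{Lem:W}--\ref{Lem:pointwise} and Proposition
\ref{Pro:polynomial} below assume that $d$ exceeds an absolute
constant. We set
\[
  T = \frac{d}{10}, \qquad \eta(r) = \frac{r^2}{r^2+d^2}.
\]

All of the geometry enters through the next lemma, which rests on the
Riesz rearrangement inequality \cite[Theorem 3.7]{LiLo}. That
inequality implies that, for nonnegative nonincreasing $\varphi$, the
integral $\int_X\int_X \varphi(\abs{x-y})$ does not decrease when $X$
is replaced by $B_2^d$. The use of rearrangement at low frequencies is
in the spirit of Donoho and Stark \cite{DoSt}.

\begin{lemma}
  \label{Lem:W}
  We have $W \le \Lambda^2$ on $[0,T]$. Moreover,
  \[
    \int_T^\nu \frac{W}{\Lambda^2} \le Cd^2
    \qquad \text{and} \qquad
    \int_0^\infty W(r)\, r^{d-1}\,dr = \frac{\gamma^2}{d}.
  \]
\end{lemma}

\begin{proof}
  Let $\alpha = \nu-1$. By \eqref{Eq:product} and \eqref{Eq:zeros},
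  $\Lambda_\alpha$ is positive and decreasing on $[0,\alpha]$. Since
  $1-v \ge e^{-2v}$ for $0 \le v \le 1/2$, we also have
  $\Lambda_\alpha(r) \ge e^{-r^2/d} \ge e^{-d/25}$ for
  $0 \le r \le 2T$. The equation
  $\Lambda_\alpha'' + \frac{d-1}{r}\Lambda_\alpha' + \Lambda_\alpha = 0$
  shows that $\Lambda_\alpha^2 + (\Lambda_\alpha')^2$ is
  nonincreasing. Using $1 - v \le e^{-v}$ in \eqref{Eq:product}, we
  get, for $r \ge \alpha$,
  \[
    \Lambda_\alpha(r)^2 \le \Lambda_\alpha(\alpha)^2 + \Lambda_\nu(\alpha)^2
    \le 2e^{-\alpha^2/(d+2)} < e^{-2d/25}.
  \]
  Thus $\varphi(r) = \sup_{v \ge r}\Lambda_\alpha(v)$ is a nonnegative
  nonincreasing majorant of $\Lambda_\alpha$ which coincides with
  $\Lambda_\alpha$ on $[0,2T]$. The unit ball has diameter $2$, so for
  $r \le T$ the Riesz inequality gives
  \[
    W(r) \le \frac{1}{\omega_d^2}\int_{B_2^d}\int_{B_2^d}
    \varphi(r\abs{x-y})\,dx\,dy = \Lambda(r)^2.
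  \]

  Now let $L(r) = \Lambda(r)^2 r^{d-1} = \gamma^2 J_\nu(r)^2/r$. By
  Plancherel's theorem and \eqref{Eq:zeros},
  $\int_0^\infty W r^{d-1} = \int_0^\infty L = \gamma^2/d$. The Riesz
  inequality for Gaussian kernels gives
  \begin{equation}
    \label{Eq:gauss}
    \int_0^\infty W(r)\, r^{d-1} e^{-ar^2}\,dr \le
    \int_0^\infty L(r) e^{-ar^2}\,dr \qquad (a>0).
  \end{equation}
  On $(0,\nu]$ the function
  \[
    \frac{rL'(r)}{L(r)} = d-1 - 4\sum_{k=1}^\infty \frac{r^2}{j_{\nu,k}^2 - r^2}
    = \frac{2rJ_\nu'(r)}{J_\nu(r)} - 1
  \]
  is decreasing and less than $d$. It is positive at $\nu$ by
  \eqref{Eq:turning}. Hence for each $r_0 \in [T,\nu]$ there is an
  $a>0$ such that the maximum of $L(r)e^{-ar^2}$ over $(0,\nu]$ is
  attained at $r_0$. By \eqref{Eq:turning} again,
  \[
    \int_\nu^\infty L(r)e^{-ar^2}\,dr \le \frac{\gamma^2}{d}\, e^{-a\nu^2}
    \le Cd\, L(\nu) e^{-a\nu^2}.
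  \]
  The right hand side of \eqref{Eq:gauss} is therefore at most
  $Cd\,L(r_0)e^{-ar_0^2}$. On $[r_0-1,r_0]$ we have
  $e^{-ar^2} \ge e^{-ar_0^2}$ and
  $L(r) \ge (r/r_0)^d L(r_0) \ge cL(r_0)$. It follows that
  \[
    \int_{r_0-1}^{r_0} \frac{W}{\Lambda^2}
    = \int_{r_0-1}^{r_0} \frac{W(r)\, r^{d-1}}{L(r)}\,dr \le Cd.
  \]
  At most $d$ such intervals are needed to cover $[T,\nu]$.
\end{proof}

For $a \in \{\nu-2,\nu\}$, let $\Omega_a$ be the complement in $\C$ of
the two half-strips
$\{\abs{\Re z} \ge a,\ \abs{\Im z} \le 1\}$. It contains no zero of
$\Lambda$, by \eqref{Eq:zeros}. Let $\Gamma_a$ be its boundary,
oriented with $\Omega_a$ on the left.

\begin{lemma}
  \label{Lem:bessel}
  If $z \in \Gamma_a$ and $x = \abs{\Re z}$, then
  $\abs{\Lambda(z)} \ge c\gamma x^{-\nu-1}$.
\end{lemma}

\begin{proof}
  By symmetry we may take $z = x+iy$. The product formula gives
  \[
    \abs{\Lambda(z)}^2 = \Lambda(x)^2 \prod_\zeta
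    \left(1 + \frac{y^2}{(x-\zeta)^2}\right),
  \]
  where $\zeta$ runs over the zeros $\pm j_{\nu,k}$. This implies
  Laguerre's inequalities
  \[
    \abs{\Lambda(z)}^2 \ge \Lambda(x)^2 +
    y^2\bigl(\Lambda'(x)^2 - \Lambda(x)\Lambda''(x)\bigr) \ge \Lambda(x)^2,
  \]
  which extend by continuity to the case that $x$ is a zero. If
  $\nu-2 \le x \le \nu$, then
  $\abs{\Lambda(z)} \ge \Lambda(\nu) = \gamma\nu^{-\nu}J_\nu(\nu)$, and
  the claim follows from \eqref{Eq:turning} and $(x/\nu)^\nu \ge c$.

  If $x > \nu$, then $\abs{y} = 1$. Writing $J = J_\nu(x)$ and using
  Bessel's equation,
  \begin{align*}
    \frac{x^{2\nu}}{\gamma^2}\abs{\Lambda(z)}^2
    & \ge (J')^2 + \frac{JJ'}{x} + \Bigl(1 - \frac{\nu^2}{x^2}\Bigr)J^2
      + \Bigl(1 - \frac{\nu}{x^2}\Bigr)J^2 \\
    & \ge \frac{x^2(J')^2 + (x^2-\nu^2)J^2}{2x^2}.
  \end{align*}
  The last numerator has derivative $2xJ^2 \ge 0$. So it is at least
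  $\nu^2J_\nu'(\nu)^2$, which is at least $c$ by \eqref{Eq:turning}.
\end{proof}

We also need a weighted estimate of Plancherel--P\'olya type.

\begin{lemma}
  \label{Lem:pointwise}
  Let $F$ be an even entire function, real on $\R$, such that
  $F(z)e^{-\abs{\Im z}}$ is bounded. Let
  $D = \int_0^\infty F^2\eta\rho$. Then
  \[
    \abs{F(x+iy)}^2\rho(x) \le CD \qquad
    \text{for } x \ge T \text{ and } \abs{y} \le 1.
  \]
\end{lemma}

\begin{proof}
  In the upper half-plane consider
  \[
    H(z) = \sqrt{\kappa}\, F(z)\, e^{iz}\, \frac{z}{z+id}\,
    \frac{z^{s-1}}{(z+it)^s},
  \]
  with principal branches. This function is bounded by a multiple of
  $\abs{z+it}^{-1}$, so it belongs to the Hardy space $H^2$. Since
  $\int_\R \abs{H}^2 = 2D$, the integral of $\abs{H}^2$ over any
  horizontal line in the half-plane is at most $2D$.

  Suppose that $\abs{\Re z - x} \le 1$ and $0 < \Im z \le 2$. Then
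  $\abs{z} \ge (1 - 10/d)x$ and
  $\abs{z+it} \le (1+30/d)\abs{x+it}$, so
  $\abs{H(z)}^2 \ge c\abs{F(z)}^2\rho(x)$. By reflection, the area
  integral of $\abs{F}^2\rho(x)$ over the rectangle
  $\abs{\Re z - x} \le 1$, $\abs{\Im z} \le 2$ is at most $CD$. This
  rectangle contains the unit disk centered at $x+iy$, and
  $\abs{F}^2$ is subharmonic.
\end{proof}

We can now construct the polynomial. Set
\[
  m = \lceil 6\log d \rceil \qquad \text{and} \qquad \eps = \frac{20m}{d}.
\]

\begin{prop}
  \label{Pro:polynomial}
  Let $F$ be an even entire function, real on $\R$, such that
  $F(0) = 1$ and $F(z)e^{-(1-\eps)\abs{\Im z}}$ is bounded. Then there
  is a real even polynomial $p$ of degree at most $s$, with $p(0)=1$,
  such that
  \[
    \int_0^\infty p^2\, W\rho \le \int_0^\infty F^2\rho.
  \]
\end{prop}

\begin{proof}
  Let $D = \int_0^\infty F^2\eta\rho$, and define
  \[
    S(z) = \left(\frac{\sin(2z/T)}{2z/T}\right)^m.
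  \]
  Then $\abs{S(z)} \le e^{\eps\abs{\Im z}}$, and
  $\abs{S} \le 2^{-m}$ on $[T,\infty)$. Since
  $0 \le (\sin v)/v \le e^{-v^2/6}$ for $0 < v \le 2$, we have
  \begin{equation}
    \label{Eq:gain}
    S(r)^2 \le e^{-2r^2/d^2} \le \frac{1-\eta(r)}{1+\eta(r)}
    \qquad (0 \le r \le T).
  \end{equation}
  For $z \in \Gamma_a$ we write $x = \abs{\Re z}$. Then $x \ge 4T$ and
  $\abs{S(z)} \le (T/x)^m$, so
  \begin{equation}
    \label{Eq:S}
    \int_{\Gamma_a} x^5\abs{S(z)}\abs{dz} \le Cd^6\, 4^{-m}.
  \end{equation}

  Write $s/2 = N + \beta$, where $N$ is an integer and
  $0 \le \beta < 1$, and put
  \[
    Q(z) = z^2(t^2+z^2)^N, \qquad \Psi = \frac{FS}{\Lambda Q}.
  \]
  Define the polynomial $p$ by requiring $p/Q$ to be the sum of the
  principal parts of $\Psi$ at the zeros of $Q$. (That is, $p$ is the
  Hermite interpolant of $FS/\Lambda$ at those zeros.) Then $p$ is
  real and even, and $p(0) = 1$. Its degree is less than $2N+2$, and
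  hence at most $2N \le s$.

  We next represent the interpolation error as a contour integral. For
  fixed $\nu$, Hankel's asymptotic formula shows that
  $\abs{\Lambda(z)}$ is at least a positive multiple of
  $\abs{z}^{-s}e^{\abs{\Im z}}$ when $\abs{\Im z} \ge 1$ and $\abs{z}$
  is large. Since $s < 2N+2$, it follows that $\Psi(z) \to 0$ as
  $z \to \infty$ in $\Omega_a$. For $r>0$, choose $a = \nu$ if
  $r \le \nu-1$, and $a = \nu-2$ otherwise. In both cases $\pm r$ lie
  at distance at least $1$ from $\Gamma_a$. The residue theorem gives
  \[
    \frac{1}{2\pi i}\int_{\Gamma_a}\frac{\Psi(z)}{z-r}\,dz
    = \Psi(r)\ind{r \le \nu-1} - \frac{p(r)}{Q(r)}.
  \]
  Averaging with the same integral after the substitution
  $z \mapsto -z$, we obtain
  \begin{equation}
    \label{Eq:remainder}
    p(r) = \frac{F(r)S(r)}{\Lambda(r)}\ind{r \le \nu-1} + q(r),
    \qquad
    q(r) = -\frac{Q(r)}{2\pi i}\int_{\Gamma_a}\frac{z\Psi(z)}{z^2-r^2}\,dz.
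  \end{equation}

  To estimate $q$, let $z \in \Gamma_a$. We have
  $\abs{z \pm it} \ge (1-1/x)\abs{x+it}$, and so
  $\abs{Q(z)} \ge cx^2(t^2+x^2)^N$. Lemmas \ref{Lem:bessel} and
  \ref{Lem:pointwise} now imply that
  \[
    \abs{\Psi(z)} \le \frac{C\sqrt{D}}{\gamma\sqrt{\kappa}}\,
    x^{-1/2}(t^2+x^2)^\beta\abs{S(z)}.
  \]
  Moreover $1+r \le 1 + \abs{z} + \abs{z \pm r} \le 3\abs{z}\abs{z\pm r}$,
  so $\abs{z/(z^2-r^2)} \le Cx^3/(1+r)^2$. Therefore
  \[
    \abs{q(r)}\sqrt{\rho(r)} \le \frac{C\sqrt{D}}{\gamma}\, r^{(d-1)/2}
    \int_{\Gamma_a} x^3\, \frac{r^2}{(1+r)^2}
    \left(\frac{t^2+x^2}{t^2+r^2}\right)^\beta \abs{S(z)}\abs{dz}.
  \]
  The factor raised to the power $\beta$ is at most
  $\max\{1,x^2/r^2\}$, whatever the value of $t$. So the integrand is
  at most $x^5\abs{S(z)}$, and by \eqref{Eq:S},
  \[
    q(r)^2\rho(r) \le CD\, d^{12}\, 16^{-m}\, \gamma^{-2}\, r^{d-1}.
  \]
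  We have $1 + 1/\eta = 2 + d^2/r^2$. Using $W \le 1$ on $[0,1]$, and
  the last assertion of Lemma \ref{Lem:W} on $[1,\infty)$, we conclude
  that
  \begin{equation}
    \label{Eq:error1}
    \int_0^\infty \Bigl(1+\frac1\eta\Bigr) q^2\, W\rho \le CD\,d^{14}\,16^{-m}.
  \end{equation}

  It remains to estimate the main term in \eqref{Eq:remainder}. By
  Lemma \ref{Lem:W} and \eqref{Eq:gain},
  \begin{equation}
    \label{Eq:main}
    \int_0^T (1+\eta)F^2S^2\frac{W}{\Lambda^2}\,\rho
    \le \int_0^T (1-\eta)F^2\rho \le \int_0^\infty F^2\rho - D.
  \end{equation}
  By Lemmas \ref{Lem:W} and \ref{Lem:pointwise},
  \begin{equation}
    \label{Eq:error2}
    \int_T^{\nu-1}(1+\eta)F^2S^2\frac{W}{\Lambda^2}\,\rho \le CD\,d^2\,4^{-m}.
  \end{equation}
  Apply $(v+w)^2 \le (1+\eta)v^2 + (1+1/\eta)w^2$ in
  \eqref{Eq:remainder}, and add \eqref{Eq:error1}, \eqref{Eq:main} and
  \eqref{Eq:error2}. The result is
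  \[
    \int_0^\infty p^2\,W\rho \le \int_0^\infty F^2\rho
    - D\bigl(1 - Cd^2\,4^{-m} - Cd^{14}\,16^{-m}\bigr).
  \]
  Since $4^{-m} \le d^{-8}$, the last bracket is positive for large
  $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:all}]
  The statement is trivial for sets of volume zero. Every other
  compact set has the form $tX$ with $\vol(X) = \omega_d$, as above.

  Suppose first that $d$ is large. Take points
  $x_1,\dots,x_n \in (1-\eps)B_2^d$ and real weights with
  $\sum_i w_i = 1$. The function
  \[
    F(z) = \int \sum_{j=1}^n w_j e^{iz\inprod{x_j}{\theta}}\,d\sigma(\theta)
  \]
  satisfies the hypotheses of Proposition \ref{Pro:polynomial}. By
  Fourier inversion, Jensen's inequality, that proposition, and Lemma
  \ref{Lem:test},
  \begin{align*}
    \sum_{i,j=1}^n e^{-t\abs{x_i-x_j}}w_iw_j
    & = \int_0^\infty\!\! \int \Bigl\vert \sum_{j=1}^n w_j
      e^{ir\inprod{x_j}{\theta}} \Bigr\vert^2 d\sigma(\theta)\,\rho(r)\,dr \\
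    & \ge \int_0^\infty F^2\rho \ge \frac{1}{\Mag{tX}}.
  \end{align*}
  By \eqref{Eq:def}, $\Mag{tX} \ge \Mag{t(1-\eps)B_2^d}$. Since
  $\eps \le C(\log d)/d$, this proves the theorem for large $d$.

  For each of the finitely many remaining dimensions, it suffices to
  find an $a_d > 0$ such that $\Mag{tX} \ge \Mag{a_d t B_2^d}$ for all
  $t$ and $X$; we can then enlarge $A$. Lemma \ref{Lem:test} with
  $p = 1$ and the Riesz inequality give
  \[
    \Mag{tX} \ge g(t) := \omega_d^2
    \left(\int_{B_2^d}\int_{B_2^d} e^{-t\abs{x-y}}\,dx\,dy\right)^{-1}.
  \]
  The function $g$ is strictly increasing, with $g(0) = 1$,
  $g'(0)>0$, and $g(t) \ge t^d/d!$. So $g(t) \ge 1 + b_d(t+t^d)$ for
  some $b_d>0$. On the other hand, \eqref{Eq:upper} provides a $b_d'$
  such that $\Mag{atB_2^d} \le 1 + ab_d'(t+t^d)$ for $0<a\le 1$. Take
  $a_d = \min\{1,b_d/b_d'\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:factor}]
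  If $\lambda \ge 1$, then $\widehat{k}_\lambda \ge \lambda^{-d}\widehat{k}_1$.
  Theorem \ref{Thm:capacity} therefore gives the inequality
  $\Mag{\lambda Y} \le \lambda^d\Mag{Y}$ of \cite{MM-capacity} for
  compact $Y \subseteq \ell_2^d$. Apply it with $\lambda = d^{A/d}$
  and $Y = d^{-A/d}X^*$, and use Theorem \ref{Thm:all}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:small}]
  By monotonicity and Theorem \ref{Thm:all},
  \[
    \Mag{tX} \ge \Mag{t\,k^{-A/k}\vrad(X \cap E)\,B_2^k}.
  \]
  For odd $k$, \cite[Theorem 4]{MM-intrinsic} states that
  $\Mag{tB_2^k} = 1 + \frac12 V_1(B_2^k)t + o(t)$ as $t \to 0^+$. For
  even $k$, apply this to $B_2^{k-1} \subseteq B_2^k$. The formula
  $V_1(B_2^k) = k\omega_k/\omega_{k-1}$ shows that
  \[
    V_1(B_2^{k-1}) = \Bigl(1-\frac1k\Bigr)V_1(B_2^{k+1})
    \ge \Bigl(1-\frac1k\Bigr)V_1(B_2^k).
  \]
  When $k=3$, use Theorem \ref{Thm:three} in place of Theorem
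  \ref{Thm:all}.
\end{proof}

\bigskip

The dilation in Theorem \ref{Thm:all} is caused entirely by the
frequencies $r \ge T$. Below $T$, the comparison with the ball in Lemma
\ref{Lem:W} is pointwise and loses nothing. Above $T$ it loses a power
of $d$, and the factor $S$ is there to absorb that power. A natural
step toward Conjecture \ref{Con:iso} would be to replace $d^{-A/d}$ by
$1 - C/d$, which amounts to losing only a constant factor in volume.

The conjecture itself seems to need test functions which respond to
the shape of the boundary, as the function $u$ does in section
\ref{S:three}. That argument relies on the Sobolev order being exactly
$2$, so that $h - \Delta h$ can be tested against the solution of a
second-order problem. The planar case, in which the order is $3/2$, is
the first that it leaves open.

\end{document}
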